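\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\port}{\!:\!}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\title{Causal is Localizable:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Arrighi, Martiel and Nesme extended the Curtis--Hedlund--Lyndon theorem to bounded-degree graphs that change over time: a dynamics of pointed port graphs is shift-invariant, continuous and bounded exactly when it comes from a local rule. We give a short, self-contained proof of this equivalence in its full generality. The rule is first built on whole graphs, out of patches whose radius may depend on the input. One application of K\"onig's lemma then shows that it only reads a bounded disk. The bounded inflation lemma, the local renaming lemma and the marked graphs of the original proof are no longer needed, and the converse becomes a finiteness argument.\\
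{\bf Keywords.} {\em Causal Graph Dynamics, Curtis--Hedlund--Lyndon, Generalized Cayley graphs, Local rules, Compactness.}
\end{abstract}

\section*{Introduction}

\noindent {\em Cellular Automata.} By the Curtis--Hedlund--Lyndon theorem \cite{Hedlund}, a continuous map on configurations that commutes with the shifts is given by a local rule. The usual proof \cite[Theorem 1.8.1]{CSC} has three steps. The next state of the origin is a locally constant function of the configuration; by compactness it depends on a finite window only; and the shifts carry this dependence to every other cell.

\noindent {\em Causal is localizable.} The main theorem of Arrighi, Martiel and Nesme \cite{AMN} is the counterpart of this result for graphs whose vertices and edges evolve along with their states. A local rule must now output a piece of graph, which we call a {\em patch}, and patches are glued along their common vertex names. Since the image graph is only given up to isomorphism, these names have to be manufactured. The proof in \cite{AMN} rests on:
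\begin{itemize}
\item[$\bullet$] Heine's theorem, applied on an auxiliary space of marked graphs, to make the dynamics uniformly continuous;
\item[$\bullet$] a bounded inflation lemma, proved by a second compactness argument, to fix the radius of the patches in advance;
\item[$\bullet$] a four-part renaming lemma, to reconcile the names computed in a graph, in its shifts and in its disks;
\item[$\bullet$] for the converse, distance estimates along four interlaced sequences of vertices.
\end{itemize}
We show that the classical three steps are enough, provided that compactness is used on the finished patch and nowhere else. We define the patch from the entire input graph, and let it be as large as this input requires. Such patches fit together because they are all cut out of one named copy of the image. The patch at the origin is a locally constant function of the input. Compactness then bounds at once what the rule reads, what it writes, and which names it uses. For the converse, only pointwise continuity is asked for, and it holds because a finite part of the output meets finitely many patches.

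\noindent {\em Earlier work.} The statement and the definitions are those of \cite{AMN}, and so is the idea of naming an output vertex after the input vertices that land near it. There, a suffix in such a name encodes a class of paths, which depends on a whole disk of the output; here it is just a word. Taking pieces of the image as the values of the rule goes back to Arrighi and Dowek \cite{AD}. Their structure theorem concerns named graphs and assumes uniform continuity, so that neither naming nor compactness is at stake in it. Our only lemma is the standard compactness step recalled above, and representing vertices by least words is a standard device of combinatorial group theory. Later papers either quote the equivalence \cite{AMP,ADE,MS} or establish a different one, for asynchronous rewriting \cite{ACM}. We know of no proof of the theorem other than its authors'. Our comparisons are with their arXiv text; we have not consulted the journal version.

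\noindent {\em This paper.} Sections \ref{sec:graphs} and \ref{sec:operations} recall generalized Cayley graphs and the operations on them. Section \ref{sec:topology} proves the lemma. Section \ref{sec:main} recalls the two notions of dynamics and proves their equivalence. Section \ref{sec:properties} recovers, as consequences, the uniform bounds that \cite{AMN} establishes along the way. The only outside result we use is K\"onig's lemma.

\section{Generalized Cayley graphs}\label{sec:graphs}

{\em Notations.} We fix three finite sets: $\pi$ for the ports, $\Sigma$ and $\Delta$ for the labels. Words over $\Pi=\pi^2$ are ordered by length, then lexicographically. The empty word is $\eps$ and the length of $s$ is $|s|$.

\begin{definition}[Graph]
A {\em graph} $G$ consists of a set $V(G)$ of vertices, a set $E(G)$ of pairwise disjoint two-element subsets $\{u\port a,v\port b\}$ of $V(G)\times\pi$ called edges, and partial labellings of $V(G)$ by $\Sigma$ and of $E(G)$ by $\Delta$. All graphs are connected. Isomorphisms preserve ports and labels.
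\end{definition}
We write $u\in G$ for $u\in V(G)$. A word $s=a_1b_1\ldots a_kb_k$ is a {\em path} from $v_0$ if there are edges $\{v_{i-1}\port a_i,v_i\port b_i\}$ for $1\leq i\leq k$. A port belongs to at most one edge, so the endpoint $v_k$ is unique; we write it $v_0.s$. In particular, an isomorphism is determined by the image of one vertex.

\begin{definition}[Generalized Cayley graph]
A {\em generalized Cayley graph} is an isomorphism class of graphs with a distinguished vertex, the {\em origin}. Their set is denoted $\X$.
\end{definition}
{\em Conventions.} In \cite{AMN} a vertex is designated by the set of all paths from the origin to it. We keep only the least of these paths. Thus each $X\in\X$ is an actual graph whose vertices are words, its origin is $\eps$, and $|u|$ is the distance from $\eps$ to $u$.

\section{Basic operations}\label{sec:operations}

\subsection{Disks and shifts}

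\begin{definition}[Disk]
The {\em disk} of radius $r$ around a vertex $p$ of a graph $G$ is the subgraph induced by the vertices within distance $r+1$ of $p$, in which labels are kept only on the vertices within distance $r$ and on the edges between those. When $p$ is the origin it is written $G^r$. We put $\X^r=\{X^r\mid X\in\X\}$.
\end{definition}
The least path to a vertex of $X^r$ stays inside $X^r$. Hence $X^r$ belongs to $\X$ and is literally a subgraph of $X$; this is the benefit of our convention. Each $\X^r$ is finite, and $(X^n)^r=X^r$ for $r\leq n$.

\begin{definition}[Shift]
For $u\in X$, the {\em shift} $X_u\in\X$ is $X$ with its origin moved to $u$. We write $X_u^r$ for $(X_u)^r$.
\end{definition}
The map $v\mapsto u.v$ is the isomorphism from $X_u$ to $X$ that sends $\eps$ to $u$. Hence $(X_u)_v=X_{u.v}$, and $u.(v.s)=(u.v).s$ whenever either side is defined.

\subsection{Named graphs}

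\begin{definition}[Named graph]
Let $S$ be a finite set of {\em suffixes}, one of which is $\eps$. A graph is {\em named over} $X\in\X$ if its vertices, or {\em names}, are pairwise disjoint non-empty subsets of $V(X)\times S$. A name {\em mentions} $u$ if it contains a pair $(u,s)$. The name containing $(\eps,\eps)$, if there is one, is the {\em origin}. If $G$ is named over $X_u$, then $u.G$ is the graph named over $X$ obtained by replacing each pair $(v,s)$ with $(u.v,s)$.
\end{definition}
A graph named over $X^r$ is also named over $X$.

\begin{definition}[Consistency]
Two graphs named over $X$ are {\em consistent} if names that intersect are equal, a port of a common vertex that is used in both graphs is used by the same edge, and labels agree wherever both are defined.
\end{definition}
Subgraphs of one named graph are consistent. The {\em union} of pairwise consistent graphs is taken on vertices, edges and labellings; it is a named graph as soon as it is connected.

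\section{A topological property}\label{sec:topology}

\begin{definition}[Local constancy]
A function $\varphi$ from $\X$ to any set is {\em locally constant} if for each $X$ there is an $n$ such that $Y^n=X^n$ implies $\varphi(Y)=\varphi(X)$.
\end{definition}

\begin{lemma}[Finite radius]\label{lem:radius}
If $\varphi$ is locally constant, then there is an $r$ such that $\varphi(X)=\varphi(X^r)$ for all $X$.
\end{lemma}
\begin{proof}
Call $D\in\X^n$ {\em undecided at level $n$} if $\varphi$ is not constant on $\{X\mid X^n=D\}$. If $D$ is undecided at level $n+1$, then $D^n$ is undecided at level $n$. So the undecided disks form a forest with finite levels. If no level is empty, K\"onig's lemma gives an infinite branch $D_0,D_1,\ldots$, with $(D_{n+1})^n=D_n$. Its union $X\in\X$ has $X^n=D_n$ for all $n$, which contradicts local constancy at $X$. Hence some level $r$ is empty, and we conclude from $(X^r)^r=X^r$.\qed
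\end{proof}

\section{Causality and Localizability}\label{sec:main}

\noindent {\em Causality.} A {\em dynamics} $(F,R_\bullet)$ is a function $F:\X\to\X$ together with a map $R_X:V(X)\to V(F(X))$ for each $X$. We write $R_X^m$ for the restriction of $R_X$ to those $u$ with $R_X(u)\in F(X)^m$.

\begin{definition}[Causal dynamics]
A dynamics is {\em causal} if it has the following three properties.
\begin{itemize}
\item[$\bullet$] {\em Shift-invariance.} For all $X$, $u\in X$ and $v\in X_u$,
$$F(X_u)=F(X)_{R_X(u)}\quad\text{and}\quad R_X(u.v)=R_X(u).R_{X_u}(v).$$
\item[$\bullet$] {\em Continuity.} For all $X$ and $m$ there is an $n$ such that $Y^n=X^n$ implies
$$F(Y)^m=F(X)^m,\quad R_Y^m=R_X^m\quad\text{and}\quad \dom R_X^m\subseteq V(X^n).$$
\item[$\bullet$] {\em Boundedness.} There is a $b$ such that, for all $X$, each vertex of $F(X)$ lies within distance $b$ of some $R_X(u)$.
\end{itemize}
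\end{definition}
Taking $u=v=\eps$ gives $R_X(\eps)=\eps$, since $w\mapsto R_X(\eps).w$ is injective.

\medskip
\noindent {\em Localizability.} Let $f$ map each $D\in\X^r$ to a finite graph that is named over $D$ and has an origin, the finite set $S$ being the same for all $D$.\footnote{We follow the way these notions are used in the proof of \cite{AMN}: names are non-empty, $S$ comes with the rule, and the condition written there as $\eps\in f(D)$ means that some name contains $(\eps,\eps)$. This last reading is forced. If $\{(\eps,\eps)\}$ itself had to be a vertex, no rule could decrease the number of vertices, whereas for $|\pi|=1$ the constant map onto a one-vertex graph is causal. Our pair $(u,s)$ is written $u.s$ there.} The {\em patch} of $X$ at $u$ is
$$f_u(X)=u.f(X_u^r).$$
It has a name containing $(u,\eps)$, and it only mentions vertices within distance $r+1$ of $u$. Moreover
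\begin{align}
u.f_v(X_u)&=f_{u.v}(X),\label{eq:shift}\\
f_u(Y)&=f_u(X)\qquad\text{if } Y^n=X^n \text{ and } |u|+r\leq n.\label{eq:window}
\end{align}
The first identity follows from $(X_u)_v=X_{u.v}$. The second holds because the disk of radius $r$ around $u$ then lies inside $X^n$, labels included.

\begin{definition}[Local rule]
Such an $f$ is a {\em local rule} if
\begin{itemize}
\item[(i)] for $X\in\X^{r+1}$ and $u\in X^0$, the patches $f_\eps(X)$ and $f_u(X)$ are consistent and share a vertex;
\item[(ii)] for $X\in\X^{3r+2}$ and $u\in X^{2r+1}$, the patches $f_\eps(X)$ and $f_u(X)$ are consistent.
\end{itemize}
\end{definition}

\begin{definition}[Localizable function]
A local rule $f$ {\em induces} the dynamics in which $F(X)$ is the isomorphism class of
$$H(X)=\bigcup_{u\in X}f_u(X)$$
pointed at its origin, and $R_X(u)$ is the vertex whose name contains $(u,\eps)$. A function $F$ obtained in this way is {\em localizable}.
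\end{definition}
\noindent {\em Soundness:} Consider two patches of any $X$. By (\ref{eq:shift}) we may assume that they sit at $\eps$ and $u$. If $|u|>2r+2$, they mention no common vertex and so are consistent. Otherwise (\ref{eq:window}) lets us replace $X$ with $X^{3r+2}$ and apply (ii), or with $X^{r+1}$ and apply (i) if $|u|\leq1$. Thus all patches are consistent, patches at adjacent vertices overlap, and $H(X)$ is a connected named graph.

\medskip
\noindent {\em Equivalence.} The second sentence below is the theorem of \cite{AMN}.

\begin{theorem}[Causal is localizable]\label{th:main}
A dynamics is causal if and only if it is induced by a local rule. In particular, $F:\X\to\X$ is localizable if and only if $(F,R_\bullet)$ is causal for some $R_\bullet$.
\end{theorem}

\begin{proof}
{\bf $[$Loc.$\Rightarrow$Caus.$]$} Let $(F,R_\bullet)$ be induced by a local rule $f$ of radius $r$.

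\smallskip\noindent
$[$Shift-invariance$]$ Taking the union of (\ref{eq:shift}) over $v$ gives $u.H(X_u)=H(X)$. So prefixing by $u$ yields an isomorphism from $F(X_u)$ to $F(X)$, which sends $R_{X_u}(v)$ to $R_X(u.v)$. It sends the origin to $R_X(u)$, hence $F(X_u)=F(X)_{R_X(u)}$ and the isomorphism is $w\mapsto R_X(u).w$. This gives the second identity as well.

\smallskip\noindent
$[$Boundedness$]$ Each vertex of $H(X)$ lies in some patch $f_u(X)$, which is connected and contains $R_X(u)$. The size of a patch is bounded, because $\X^r$ is finite.

\smallskip\noindent
$[$Continuity$]$ Fix $X$ and $m$, and let $K=H(X)^m$. It has finitely many names, each of them finite, so the vertices they mention have length at most some $\ell$. Let $n=\ell+2r+1$ and $Y^n=X^n$. By (\ref{eq:window}), $X$ and $Y$ have the same patch at every $u$ with $|u|\leq\ell+r+1$. Their other patches only mention vertices of length greater than $\ell$, and so contain no vertex of $K$. Hence every vertex of $K$ belongs to $H(Y)$, with the same label and the same labelled edges as in $H(X)$. Therefore $H(Y)^m=K$. Forgetting the names in $K$ gives $F(Y)^m=F(X)^m$. Reading off the pairs $(u,\eps)$ in these names gives $R_Y^m=R_X^m$, with a domain contained in $V(X^n)$.

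\medskip\noindent
{\bf $[$Caus.$\Rightarrow$Loc.$]$} Let $(F,R_\bullet)$ be causal with bound $b$, and let $S$ be the set of words of length at most $b$.

\smallskip\noindent
$[$Names$]$ Call $(u,s)\in V(X)\times S$ an {\em address} of $w\in F(X)$ if $R_X(u).s=w$. Every vertex has an address, by boundedness, and no two vertices share one. So replacing each vertex of $F(X)$ with its set of addresses gives a graph $H(X)$ named over $X$, in which $R_X(u)$ is the name containing $(u,\eps)$.

By shift-invariance, $\tau:w\mapsto R_X(u).w$ is an isomorphism from $F(X_u)$ to $F(X)$, and $\tau(R_{X_u}(v).s)=R_X(u.v).s$ whenever either side is defined. Thus $(v,s)$ is an address of $w$ exactly when $(u.v,s)$ is an address of $\tau(w)$. In other words,
\begin{equation}\label{eq:equivariance}
u.H(X_u)=H(X).
\end{equation}

\noindent
$[$Patch$]$ Define
$$P(X)=H(X)^{k(X)},\qquad\text{where}\qquad k(X)=b+1+\max_{u\in X^0}|R_X(u)|.$$
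We claim that $P$ is locally constant. Fix $X$, put $k=k(X)$ and $m=k+b$, let $n$ be given by continuity, and let $Y^n=X^n$. Then $Y^0=X^0$, and $R_Y^m=R_X^m$ is defined on all of $X^0$, so $k(Y)=k$. A path of length at most $b$ that ends in the disk of radius $k$ lies entirely in the disk of radius $m$. So the vertices of $F(X)^k$ have addresses that can be read off from $F(X)^m$ and $R_X^m$, and likewise for $Y$. These data agree, hence $P(Y)=P(X)$.

\smallskip\noindent
$[$Local rule$]$ By Lemma \ref{lem:radius} there is an $r$ with $P(X)=P(X^r)$ for all $X$. Let $f$ be the restriction of $P$ to $\X^r$. By construction, $f(D)$ is finite, named over $D$, and has an origin. For any $X$ and $u\in X$ we have $f_u(X)=u.P(X_u)$, so by (\ref{eq:equivariance}),
$$f_u(X)\ \text{ is the disk of radius $k(X_u)$ around $R_X(u)$ in $H(X)$.}$$
All patches of $X$ are thus subgraphs of $H(X)$, hence consistent. For $u\in X^0$, both $f_\eps(X)$ and $f_u(X)$ contain $R_X(u)$, by the choice of $k(X)$. So $f$ is a local rule.

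Finally, each vertex of $H(X)$ is within distance $b$ of some $R_X(u)$. As $k(X_u)\geq b+1$, the patch $f_u(X)$ contains this vertex, its label, and its edges with their labels. Hence the union of the patches is $H(X)$, and $f$ induces $(F,R_\bullet)$.\qed
\end{proof}

\section{Properties}\label{sec:properties}

\noindent {\em Uniform bounds.} The proof needed neither a bound on how far $R_X$ moves neighbours apart, nor uniform continuity. Both follow from the theorem, with linear estimates.

\begin{corollary}[Bounded inflation, bounded speed]
Let $(F,R_\bullet)$ be causal, and let $f$ be a local rule of radius $r$ that induces it and whose values have at most $\beta$ vertices. Then $|R_X(u)|\leq2\beta|u|$, and continuity holds with $n=(2r+2)(m+2)$ for every $X$.
\end{corollary}
\begin{proof}
$[$Inflation$]$ Patches at adjacent vertices are connected and overlap, so $R_X$ sends adjacent vertices to vertices at distance at most $2\beta$.\\
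$[$Speed$]$ Each edge of $H(X)$ lies in a patch, and the vertices mentioned by a patch are within distance $2r+2$ of one another. By induction on the distance to the origin, whose name mentions $\eps$, we may take $\ell=(2r+2)(m+1)$ in the proof of continuity.\qed
\end{proof}

\section{Conclusion}

{\em Summary.} The equivalence of causality and localizability (Theorem \ref{th:main}) can be proved in the same way as the classical Curtis--Hedlund--Lyndon theorem. The role of the next state of the origin is played by the patch $P(X)$, a disk of the image graph in which vertices are named by their addresses. Its radius need not be bounded beforehand, since local constancy and Lemma \ref{lem:radius} supply all the uniformity that a local rule requires.

{\em Further works.} We used the fact that every disk is itself an admissible input. This is true in the setting of the theorem, but not in general for dynamics defined only on a graph subshift \cite{ADG}, a case that we have not treated.

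\end{document}
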